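\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exact spin splittings in models of manganese porphine--nitric oxide
and the limits of Hubbard corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Anderson models of the complex between manganese (II) porphine
(MnP) and nitric oxide exactly, and compare the solutions with DFT+U
treatments of the same Hamiltonians.  For high spin Mn(II) bound to
closed-shell donors such as water, only one value of the Hubbard
parameter is correct to leading order.  For MnP-NO we prove, in an
explicit parameter range, that this value and all larger ones
overstabilize the triplet.  When the model is fitted to published PBE and
DFT+U splittings, its exact solution removes a bias of 0.34--0.38~eV and
narrowly restores the singlet.  With the ligand restricted to NO$^+$, NO,
and triplet NO$^-$, we prove that no functional of the Mn occupation
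matrices, whatever its form, gives the correct spin splittings for both
NO and a matched closed-shell donor.
\end{abstract}

\maketitle

\section{Introduction}

Manganese porphyrins bind nitric oxide selectively in their +2 oxidation
state, and this makes them useful NO sensors in water.  Simulating them
requires an inexpensive method that describes both weak ligands like
H$_2$O and strong ones like NO.

Leung and Medforth\cite{lm} used DFT+U molecular dynamics for this
purpose.  They found that Mn(II)P carries one axial water molecule and
Mn(III)P two, and that water expels NO from Mn(III)P.  The method failed
for Mn(II)P-NO, which is a singlet in experiments.  PBE placed the singlet
0.344~eV below the triplet, while DFT+U with $U=4.2$~eV and $J=1.0$~eV
placed it 0.323~eV above.  They found no $U$ that made Mn(II)P high spin
and its nitrosyl low spin, and they suggested that dynamic correlation
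was responsible.

Kurtikyan {\it et al.}\cite{kurt} later observed linear and bent isomers
of a manganese porphyrin nitrosyl that interconvert with temperature, and
assigned them to the singlet ground state and a triplet.
Rado\'n\cite{radon} examined the role of spin conversion in the Mn-NO bond
energy with DFT and coupled cluster methods.  A DFT+U bias against low
spin states has been documented for Fe(II) complexes with strong
ligands.\cite{mariano}  Extensions of DFT+U now include Hund's $J$
terms,\cite{himm,macenulty} orbital-resolved parameters,\cite{macke}
intersite terms,\cite{campo} and flat-plane functionals;\cite{blor}
Ref.~\onlinecite{survey} surveys the known forms.  These studies test
particular functionals on particular molecules.  To our knowledge, it has
not been determined whether {\it some} correction of this type can be
right for both kinds of ligand.

Here we address that question in models where the exact answer is
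available.  Our main results are a proof that DFT+U is biased against the
MnP-NO singlet, and a lower bound on the error that holds for every
functional of the Mn occupation matrices.  It is long known that
broken-symmetry determinants miss part of the antiferromagnetic coupling
energy,\cite{noodleman} and their reliability in covalent systems has
recently been questioned.\cite{iwahara}  The spin recoupling that we use
is that of double exchange theory.\cite{ah}  What is new are the
inequalities between spin splittings, which hold at finite covalency.
All results are analytic, and the few numbers quoted are roots of the
equations given below.

Section II defines the models and Sec.~III treats closed-shell ligands.
The nitric oxide complex is analyzed in Sec.~IV, and Sec.~V discusses
what does and does not follow for the real molecule.

\section{Methods}

We use Anderson models\cite{anderson} with the rotationally invariant
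$d$-shell interaction\cite{dn}
\begin{equation}
H_{\rm int}=\tfrac{U}{2}N(N-1)-J\left[{\bf S}^2+\tfrac14N(N-4)\right],
\label{hint}
\end{equation}
where $U\geq J>0$, and $N$ and ${\bf S}$ are the $d$-electron number and
spin.  The DFT+U energy is minimized over collinear determinants.  It
consists of the one-electron energy and
\begin{eqnarray}
&&\tfrac{U}{2}N(N-1)-\tfrac{J}{2}\sum_\sigma N_\sigma(N_\sigma-1)
+J\,{\rm Tr}\,n_\uparrow n_\downarrow \nonumber\\
&&\quad+\tfrac{U'-J}{2}\sum_\sigma{\rm Tr}\,n_\sigma(1-n_\sigma),
\label{dftu}
\end{eqnarray}
where $n_\sigma$ is the Mn occupation matrix and
$N_\sigma={\rm Tr}\,n_\sigma$.  The first line stands in for the
underlying density functional.  The second is the Dudarev
term,\cite{dudarev} with adjustable parameter $U'$.  At $U'=J$ it
vanishes, and at $U'=U$, Eq.~(\ref{dftu}) is the Hartree-Fock expectation
of Eq.~(\ref{hint}).  Interactions on the ligand are treated at the
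Hartree-Fock level.

In MnP-NO, the $d_{x^2-y^2}$ orbital is empty.  Four electrons occupy the
$\pi$ system, in which $d_{xz}$ and $d_{yz}$ each couple to one NO
$\pi^*$ orbital with hopping $V>0$.  Two spectator electrons feel a
static ligand field.  They form either $d_{xy}^2$, with spin $S_c=0$, or
$d_{xy}^1d_{z^2}^1$, with $S_c=1$.  Equation~(\ref{hint}) then gives the
Hamiltonians $H_\pi$ and $H_\pi+\Delta+W$, respectively, where
\begin{equation}
\Delta=\epsilon_{z^2}-\epsilon_{xy}-2J,\qquad
W=-2J\,{\bf S}_c\cdot{\bf s},
\end{equation}
and ${\bf s}$ is the spin of the Mn $\pi$ electrons.  We write the
triplet-minus-singlet splitting as
\begin{equation}
G=\Delta-g ,
\end{equation}
so that $g$ is the energy gained from the Hund coupling $W$.  In DFT+U,
the singlet is represented by $d_{xy}^2$ with total spin projection
$m=0$, and the triplet by two spin-up spectators with $m=1$.  The
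corresponding quantities are $G_{U'}$ and $g_{U'}$.

We label the $\pi$ configurations $A$ for Mn(I)-NO$^+$, $B$ for
Mn(II)-NO, and $C$ for Mn(III)-NO$^-$ with a triplet pair on each center.
Their energies are $a$, $b$, and 0.  Two descriptions of the ligand are
considered.

In the {\it symmetric model}, the $\pi^*$ pair has an interaction of the
form (\ref{hint}) with arbitrary $U_L,J_L\geq0$.  The usual Anderson
model has $U_L=J_L=0$.  The levels are placed so that $H_\pi$ is
particle-hole symmetric.  With $\bar J=J+J_L$,
\begin{equation}
b=D\equiv\tfrac12(U+U_L)+\bar J,\qquad a=4D-3\bar J .
\end{equation}
$A$ and $B$ have mirror images of equal energy.  The configuration $C'$,
with a singlet pair on each center, lies at $2\bar J$.

In the {\it three-state model}, the ligand can only be NO$^+$, NO, or
triplet NO$^-$, as in valence bond descriptions of nitrosyls.\cite{rbp}
All Mn multiplets are kept, and $a$ and $b$ are free parameters.

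\section{Closed-shell ligands}

We begin with high spin Mn(II) in water.  Let all five $d$ orbitals
couple to any number of filled, noninteracting ligand orbitals.  The
number of water molecules and the displacement of the ion from the
porphine plane are arbitrary.

In the $m=5/2$ state every spin-up orbital is occupied.  Apart from
constant and one-electron terms, Eq.~(\ref{hint}) then reduces to
$\frac12(U-J)N_\downarrow(N_\downarrow-1)\geq0$.  Let $e_0$ be the ground
state energy without this term, $n$ the spin-down occupation matrix of
the corresponding determinant, and $q={\rm Tr}\,n$ the donated charge.
Positivity gives $E\geq e_0$ for the exact energy.  Using that determinant
as a trial state,
\begin{eqnarray}
0\leq E_{U'=U}-E&\leq&\tfrac12(U-J)(q^2-{\rm Tr}\,n^2)\nonumber\\
&\leq&\tfrac25(U-J)\,q^2 .
\label{water}
\end{eqnarray}

When the empty $d$ levels lie above the ligand levels, $q$ is of second
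order in the hoppings, so the error is of fourth order.  Any other $U'$
shifts these $d$ levels by $(U'-U)/2$ and changes the energy at second
order.  Closed-shell donors therefore single out $U'=U$.

\section{Spin states of the nitric oxide complex}

In this section we show that $U'=U$ fails for NO.  We first identify the
mechanism for an arbitrary environment, and then solve the two models.
The solutions are used to bound the error of DFT+U and of all its on-site
generalizations.

\subsection{Hund energy in an arbitrary environment}

For a given $\pi$ determinant, Eq.~(\ref{dftu}) puts the triplet
$\Delta-2J\langle s_z\rangle$ above the singlet.  Taking the optimal
$m=0$ solution, or its spin-reversed copy, as a trial state gives
\begin{equation}
g_{U'}\geq2J|\langle s_z\rangle| .
\label{first}
\end{equation}
A broken-symmetry singlet thus hands the triplet a gain of first order
in $J$.  A true singlet has no static moment, and its gain is limited as
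follows.

{\bf Result 1.}  Let $H_\pi$ be any spin-isotropic Hamiltonian, which may
include the porphine and the solvent.  Suppose it has a nondegenerate
singlet ground state with excitation gap $\Gamma$.  Let $p_s$ be the
probability of Mn $\pi$ spin $s$ in that state, with $p_1>0$.  Then
$g\leq z_*-\Gamma$, where $z_*>2J$ solves $\Gamma f(z_*)=1$ and
\begin{eqnarray}
f(z)&=&\frac{p_1}{9}\left[\frac5{z-2J}+\frac3{z+2J}+\frac1{z+4J}\right]
\nonumber\\
&&+\frac{p_{1/2}}{3}\left[\frac2{z-J}+\frac1{z+2J}\right]+\frac{p_0}{z}.
\end{eqnarray}

To prove this, set the ground state energy to zero and let $P$ project
on that state.  Since $H_\pi\geq\Gamma(1-P)$,
\begin{equation}
H_\pi+W+z-\Gamma\geq z+W-\Gamma P .
\end{equation}
The eigenvalues of $W$ are $-2J$, $2J$, $4J$ for $s=1$, and $-J$, $2J$
for $s=1/2$.  For $z>2J$ we have $z+W>0$, so the right side is
nonnegative precisely when $\Gamma P(z+W)^{-1}P\leq1$.  Rotational
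invariance makes $P(z+W)^{-1}P$ a multiple of $P$.  Tracing over the
spectator spin weights each eigenvalue of $W$ by its degeneracy and gives
$f(z)P$.  This establishes the bound, which is attained when all excited
states of $H_\pi$ are degenerate.

For $\Gamma\gg J$ the bound becomes
$8J^2\langle{\bf s}^2\rangle/(3\Gamma)$.  It is of second order in $J$,
in contrast to Eq.~(\ref{first}).

\subsection{Exact solution}

The hopping term is $-V(\tau_++\tau_-)$, where $\tau_+$ moves an electron
from NO to Mn, summed over spins and the two channels.  The operators
$\tau_\pm$ and $\tau_z=N_\pi-2$ obey angular momentum commutation rules;
$N_\pi$ counts the Mn $\pi$ electrons.  The only $\tau=2$ multiplet
descends from $A$.  The Hamiltonian conserves total spin and is invariant
under SU(2) rotations that mix the two channels.  We first treat the
block containing $A$, which consists of orbital singlets with total spin
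$S_c$.

Let $B_0$ and $B_1$ be the $B$ states with total $\pi$ spin $S_\pi=0$
and 1.  We quote squared couplings in units of $V^2$.  The $\tau=2$
ladder gives 4 between $A$ and $B_0$, and a total of 6 from $B_0$ to $C$
and $C'$.  In $C$, each orbital holds one electron, and each channel
contributes 2 if its two spins form a singlet and 0 otherwise.  With
${\bf s}_L$ the ligand spin,
\begin{equation}
\|\tau_+C\|^2=1-{\bf s}\cdot{\bf s}_L=3-\tfrac12S_\pi(S_\pi+1).
\end{equation}
Hence $B_0$ and $B_1$ couple to $C$ with strengths 3 and 2, and $B_0$
couples to $C'$ with strength 3.

In the symmetric model, the particle-hole transformation can be chosen to
commute with ${\bf s}$ and ${\bf s}_L$.  It acts as a scalar on $C$ and
on $C'$.  The two scalars agree, because the $\tau=2$, $\tau_z=0$ state
contains both configurations.  The combinations of $A$ and $B$ with their
mirror images that have this parity couple to $C$ and $C'$ with doubled
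strengths.  Those of opposite parity form a copy of a principal submatrix
of the same problem, and lie higher.

Set $k=2$ for the symmetric model and $k=1$ for the three-state model,
and define
\begin{equation}
\alpha(y)=\frac4{a+y}+\frac{6(k-1)}{2\bar J+y}.
\end{equation}
Eliminating every state but $B_0$ shows that the singlet energy is $-y$,
where $y$ is the largest root of
\begin{equation}
b+y=V^2\left[\alpha(y)+3k/y\right].
\label{singlet}
\end{equation}

For the triplet, we use the two $B$ states with total Mn spin $S_M=3/2$
and $1/2$ as a basis, with projectors $E_1$ and $E_2$.  In $B_0$ the
spectator is uncorrelated with ${\bf s}$, so these states have weights
2/3 and 1/3.  The projectors on $B_0$ and $B_1$ are therefore
\begin{equation}
\Pi_0=\frac13\begin{pmatrix}2&\sqrt2\\ \sqrt2&1\end{pmatrix},
\qquad \Pi_1=1-\Pi_0 .
\end{equation}
Likewise, the $S_\pi=0$ state of $C$ has weights 5/9, 3/9, and 1/9 on
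$S_M=2$, 1, and 0.  Hopping changes $S_M$ by 1/2.  Thus $S_M=2$ couples
only to $S_M=3/2$, with strength $3(5/9)/(2/3)=5/2$, and $S_M=0$ only to
$S_M=1/2$, with strength $3(1/9)/(1/3)=1$.  The coupling matrix $Q$ of
the $S_M=1$ state follows from the sum rule
\begin{equation}
\tfrac52E_1+Q+E_2=3\Pi_0+2\Pi_1,
\label{sum}
\end{equation}
which gives $Q_{11}=1/6$, $Q_{12}=\sqrt2/3$, and $Q_{22}=4/3$.
Eliminating $A$, $C$, and $C'$ leaves
\begin{eqnarray}
M(z)&=&b+z-JE_1+2JE_2-V^2\alpha(z)\Pi_0\nonumber\\
&&-kV^2\left[\frac{5E_1/2}{z-2J}+\frac{Q}{z+2J}+\frac{E_2}{z+4J}\right].
\label{triplet}
\end{eqnarray}
For $z>\max(2J,-a)$, the triplet lies above $\Delta-z$ precisely when
$M(z)$ is positive definite.  If $z$ is the largest root of $\det M=0$,
then $g=z-y$.

All other blocks have $\tau\leq1$.  They contain only $N_\pi=1,2,3$, and
the hopping between even and odd $N_\pi$ has norm at most $\sqrt{2k}\,V$.
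Their diagonal energies are at least 0 and $b$ for $S_c=0$, and at least
$-2J$ and $b-J$ for $S_c=1$.  The block treated above contains a pair of
states with exactly these energies and a larger coupling, $\sqrt{3k}\,V$
or $\sqrt{5k/2}\,V$.  It therefore contains the lowest state in each case.

\subsection{The bias of DFT+U}

{\bf Result 2.}  In the symmetric model, let $\bar J\leq D/3$ and
$V\leq D/3$.  Then for every $U'\geq U$,
\begin{equation}
G-G_{U'}>\frac{4J^2V^2}{D^2(D+J)} .
\label{bias}
\end{equation}

Consequently there is an interval of $\Delta$ in which the exact ground
state is the singlet, while DFT+U predicts the triplet at the value $U'=U$
required by closed-shell ligands and at every larger value.

We first minimize the DFT+U energy globally.  Write
$\eta_\sigma=n_\sigma-1/2$ for the Mn $\pi$ orbitals and
$\mu^2=\sum_\sigma{\rm Tr}\,\eta_\sigma^2\leq1$.  Up to a constant, the
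Mn energy is
\begin{equation}
\tfrac U2(N_\pi-2)^2-\tfrac{U'}2\mu^2
+\tfrac J2{\rm Tr}(\eta_\uparrow+\eta_\downarrow)^2
-\tfrac J2\sum_\sigma({\rm Tr}\,\eta_\sigma)^2 ,
\end{equation}
which is at least $-(U'/2+J)\mu^2$.  Each spin has two electrons in four
orbitals, so the ligand occupations are one minus those of Mn.  The
ligand energy is then at least $-(U_L/2+J_L)\mu^2$.  Idempotency of the
density matrix and the Cauchy-Schwarz inequality bound the hopping energy
below by
\begin{equation}
-2V\sum_\sigma{\rm Tr}\sqrt{\tfrac14-\eta_\sigma^2}\geq-4V\sqrt{1-\mu^2},
\end{equation}
and also give $\langle s_z\rangle\leq\mu$.  All these bounds are attained
together at $\eta_\uparrow=-\eta_\downarrow=\mu/2$.  Hence
$g_{U'}=\phi(2J)-\phi(0)$, with $D'=D+(U'-U)/2$ and
\begin{equation}
\phi(h)=\max_{0\leq\mu\leq1}\left[D'\mu^2+4V\sqrt{1-\mu^2}+h\mu\right].
\label{phi}
\end{equation}

The maximizer $\mu(h)$ is nondecreasing in $D'$, and so is
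$g_{U'}=\int_0^{2J}\mu\,dh$.  It suffices to consider $U'=U$.  Put
$t=V^2/D^2\leq1/9$.  The maximizer at $h=0$ is $\mu_0=\sqrt{1-4t}$, and
$\phi(0)=2D-D\mu_0^2$.  Inserting $\mu^2\geq2\mu\mu_0-\mu_0^2$ in
Eq.~(\ref{phi}) gives
\begin{eqnarray}
g_U&\geq&2\sqrt{(D+J\mu_0)^2+4tJ^2}-2D\nonumber\\
&\geq&2J\mu_0+4tJ^2/(D+J).
\label{gu}
\end{eqnarray}

It remains to show that the exact gain is less than
$2J\mu_0\equiv2J-\delta$.  Since $\mu_0\geq\sqrt5/3$,
\begin{equation}
\delta=8Jt/(1+\mu_0)<4.6Jt<2J/3 .
\end{equation}
We also need $y>5.7tD$.  At $y=5.7tD$, the two sides of
Eq.~(\ref{singlet}) divided by $D$ are $1+5.7t$ and at least
\begin{equation}
\frac6{5.7}+\frac{6t}{5.7t+2/3}+\frac{4t}{5.7t+4}.
\end{equation}
This concave function exceeds $1+5.7t$ at $t=0$ and at $t=1/9$ (1.661
versus 1.633), and hence in between.  The left side of
Eq.~(\ref{singlet}) increases with $y$ and the right side decreases, so
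the root is larger, as claimed.  Because $J\leq D/3$, it follows that
$\delta/y<0.27$ and
\begin{equation}
\frac{5V^2\delta}{y(y-\delta)}<\frac{5\times4.6}{5.7^2\times0.73}\,J<J .
\label{small}
\end{equation}

Now take $z=y+2J-\delta$ in Eq.~(\ref{triplet}).  Replacing $\alpha(z)$
by $\alpha(y)$, and the denominators $z+2J$ and $z+4J$ by $y$, can only
lower $M$.  Equations~(\ref{singlet}), (\ref{sum}), and (\ref{small})
then give
\begin{equation}
M(z)\geq-\delta E_1+(4J-\delta)E_2+K\Pi_1 ,
\end{equation}
where
\begin{equation}
K=D+y-\frac{4V^2}{y}>D(0.298+5.7t)>25Jt>5\delta .
\end{equation}
The matrix on the right has a positive lower diagonal entry, and its
determinant is
\begin{equation}
\tfrac13K(4J-3\delta)-\delta(4J-\delta)>\delta\,(\tfrac83J-4\delta)>0 .
\end{equation}
Thus $M(z)$ is positive definite and $g<2J\mu_0$.  Together with
Eq.~(\ref{gu}), this proves Eq.~(\ref{bias}).

To gauge the size of the effect, we take $U=4.2$~eV, $J=1.0$~eV, and
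$U_L=J_L=0$.  We identify $U'=J$ with PBE, and choose $V$ and $\Delta$ to
match the two splittings of Ref.~\onlinecite{lm}.  We find two such fits
(Table~\ref{t1}).  The first lies within the range of Result 2;
Eqs.~(\ref{singlet}), (\ref{triplet}), and (\ref{phi}) apply to both.
The DFT+U errors are 0.38 and 0.34~eV, and in both fits the exact
solution puts the singlet slightly lower.  Such a near degeneracy is
consistent with the observed coexistence of two isomers.\cite{kurt}
DFT+U gives the wrong order for all $U'$ above about 2.2 and 2.9~eV,
respectively.

\begin{table}\centering
\begin{tabular}{l r r r} \hline
 & Ref.~\onlinecite{lm} & fit 1 & fit 2 \\ \hline
$V$ & & 1.000 & 1.450 \\
$\Delta$ & & 1.342 & 0.944 \\
$g_{U'=J}$ & & 0.994 & 0.600 \\
$g_{U'=U}$ & & 1.670 & 1.267 \\
$y$, Eq.~(\ref{singlet}) & & 1.916 & 3.480 \\
$z$, Eq.~(\ref{triplet}) & & 3.204 & 4.410 \\ \hline
$G$, uncorrected & $+0.34$ & $+0.35$ & $+0.34$ \\
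$G$, DFT+U & $-0.32$ & $-0.33$ & $-0.32$ \\
$G$, exact & & $+0.05$ & $+0.01$ \\ \hline
\end{tabular}
\caption{\label{t1}
The symmetric model fitted to published Mn(II)P-NO splittings, in eV.
Positive $G$ means a singlet ground state.  The last row is not fitted.}
\end{table}

\subsection{Arbitrary on-site functionals}

One might hope that a better functional form would remove the bias.  We
test this in the three-state model by comparing NO with a matched
closed-shell donor X$^-$.  The donor has two filled $\pi$ orbitals, the
same hopping $V$, and the same configuration energies $a$, $b$, and 0.
It forms a Mn(III) complex like a halide, with $S=1$ for $S_c=0$ and
$S=2$ for $S_c=1$.  Call its splitting $G_{\rm X}=\Delta-g_{\rm X}$.

We now replace Eq.~(\ref{dftu}) by {\it any} function $F$ of the Mn
occupation matrices and the Mn-ligand blocks of the density matrix.  $F$
may also depend on $V$ and on the level energies.  We require only that
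it be invariant under spin reversal and be the same for both ligands.
This class contains the forms in
Refs.~\onlinecite{himm,macke,campo,blor}, applied to Mn.

{\bf Result 3.}  Let $a,b\geq0$, so that Mn(III)-NO$^-$ is a lowest
configuration.  For all $V,J>0$, the exact splittings satisfy
\begin{equation}
\Lambda\equiv G_{\rm NO}-G_{\rm X}>0 ,
\label{lam}
\end{equation}
whereas every $F$ gives
\begin{equation}
G^F_{\rm NO}\leq G^F_{\rm X}.
\label{twin}
\end{equation}

Every $F$ therefore errs by at least $\Lambda/2$ for one of the two
molecules.  For $\Delta$ in the interval $(g_{\rm NO},g_{\rm X})$, of
width $\Lambda$, the nitrosyl is low spin and the X complex is high spin.
No $F$ reproduces both facts.

We prove Eq.~(\ref{twin}) first.  In a collinear determinant with ligand
occupation matrices $l_\sigma$, the mean number of singlet pairs on the
ligand is
$\frac12({\rm Tr}\,l_\uparrow{\rm Tr}\,l_\downarrow
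+{\rm Tr}\,l_\uparrow l_\downarrow)$.
It must vanish in the three-state model, so one $l_\sigma$ is zero.  For
$m=0$, spin reversal lets us take $l_\uparrow=0$.  The two spin-up $\pi$
electrons then fill $d_{xz}$ and $d_{yz}$, and the two spin-down
electrons are distributed freely over four orbitals.

The $m=1$ determinants of the X complex have the same description, except
that $l_\uparrow=1$.  In both cases the spin-up Mn-ligand block vanishes.
The arguments of $F$ coincide, as do the hopping energy and the ligand
energy as a function of $l_\downarrow$.  The two low spin energies are
therefore equal.  With spin-up spectators, the same correspondence sends
every $m=2$ determinant of the X complex to an $m=1$ determinant of the
nitrosyl with equal energy.  The nitrosyl triplet is thus no higher than
the X quintet, and Eq.~(\ref{twin}) follows.

To prove Eq.~(\ref{lam}), let $\nu=0,1,2$ in $A$, $B$, $C$.  The X
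complex at maximal $m$ is a problem of two spin-down electrons.  Its
ground state lies in the chain $A$-$B$-$C$ with squared couplings $(2,2)$,
and $W=-J\nu$ exactly.  The nitrosyl singlet is the same chain with
squared couplings $(4,3)$.  For the nitrosyl triplet, $s\leq\nu/2$ gives
$W\geq-J\nu$, and by Sec.~IV~B the ground state of $H_\pi-J\nu$ is the
singlet of a shifted chain.  Adding $-x\nu$ to each chain and applying
the Hellmann-Feynman theorem,
\begin{equation}
\Lambda\geq\int_0^J\left(\langle\nu\rangle_{\rm X}
-\langle\nu\rangle_{\rm NO}\right)dx .
\label{hf}
\end{equation}
Relative to $C$, the shifted levels are $a+2x$ and $b+x$.  It is
therefore enough to show that
$\langle\nu\rangle_{\rm NO}<\langle\nu\rangle_{\rm X}$ whenever
$a,b\geq0$.

For squared couplings $(w_1,w_2)$, the ground state energy $-y$ obeys
\begin{equation}
b+y=V^2\left[\frac{w_1}{a+y}+\frac{w_2}{y}\right].
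\end{equation}
The weights of $A$ and $B$ relative to $C$ are
\begin{equation}
r_A=\frac{w_1}{w_2}\frac{y^2}{(a+y)^2},\qquad r_B=\frac{y^2}{w_2V^2}.
\end{equation}
Start from the solution for X, change the couplings to $(4,3)$, and
multiply $y$ by $\kappa=\sqrt{3/2}$.  The left side grows by at most a
factor $\kappa$.  The last term grows by exactly $\kappa$, and the other
by at least $2/\kappa>\kappa$.  Hence $y_{\rm NO}>\kappa y_{\rm X}$, and
both $r_A$ and $r_B$ are larger for NO.  Finally,
\begin{equation}
\langle\nu\rangle=\frac{2+r_B}{1+r_A+r_B}
\end{equation}
is strictly decreasing in $r_A$.  It is nonincreasing in $r_B$ when
$r_A\leq1$, which holds for X.  Raising $r_B$ first and then $r_A$ shows
that the integrand in Eq.~(\ref{hf}) is positive.  This completes the
proof.

The discrepancy is large.  For $a=b=0$, the chains give
$y_{\rm NO}=\sqrt7\,V$ and $g_{\rm X}=J+\sqrt{J^2+4V^2}-2V$.  At $V=J$,
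the matrix $M(3.52J)$ has diagonal entries $0.0875J$ and $4.767J$ and
off-diagonal entry $-0.621J$, so it is positive definite.  Thus
$g_{\rm NO}<0.875J$ while $g_{\rm X}=1.236J$, and $\Lambda>0.36J$.  For
$V\gg J$, Result 1 gives $g_{\rm NO}\to0$, and $\Lambda\to J$.

\subsection{Summary of the comparisons}

Table~\ref{t2} collects the results.  The proof of Result 3 also shows
what an on-site functional cannot see.  Spin recoupling strengthens the
two hoppings of the nitrosyl singlet by factors of $\sqrt2$ and
$\sqrt{3/2}$ relative to the closed-shell complex.  It does so because
the spin-up ligand orbitals are empty rather than filled, a distinction
that leaves no trace in the Mn occupation matrices of a determinant.
Inserting these factors in the two-electron problem of the X complex
gives the exact singlet energy of the three-state model.

\begin{table}\centering
\begin{tabular}{l l l} \hline
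system & method & error \\ \hline
Mn(II), donors & $U'=U$ & $\leq\frac25(U-J)q^2$ in $E$ \\
Mn(II), donors & $U'\neq U$ & order $V^2$ in $E$ \\
MnP-NO & $U'\geq U$ & Eq.~(\ref{bias}), favors triplet \\
MnP-NO or MnP-X & any $F$ & $\geq\Lambda/2$ in $G$ \\ \hline
\end{tabular}
\caption{\label{t2}
Errors relative to the exact solution.  The last two rows refer to the
symmetric and three-state models, under the hypotheses of Results 2
and 3.}
\end{table}

\section{Conclusions}

We have shown, within Anderson models, why DFT+U can succeed for hydrated
Mn(II)P and still fail for its nitrosyl.  Closed-shell donors fix the
Hubbard parameter.  At that value a broken-symmetry singlet carries a
spurious static Mn moment, and the triplet gains too much Hund energy.
The missing correlation is the quantum fluctuation of the Mn and NO
spins.  The unsuccessful search over $U$ in Ref.~\onlinecite{lm} thus has
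a rigorous counterpart, and in the three-state model the obstruction
extends to every functional of the Mn occupation matrices.

These are statements about models.  We neglect NO bending, structural
differences between the spin states, and hybridization of the spectator
orbitals.  Result 2 assumes particle-hole symmetry.  Result 3 does not,
but it relies on the three-state ligand and does not cover methods that
leave NO partly unpolarized.  The small positive splittings in
Table~\ref{t1} are well within the uncertainty of these assumptions, and
they do not replace correlated calculations on the
molecule.\cite{radon}  We also give no new hydration structures or
residence times; Eq.~(\ref{water}) only bounds the error of the method
used to obtain them.

Within these limits, the results indicate that simulations of NO binding
in water need a correction that describes the spin coupling between metal
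and ligand.  Equations~(\ref{singlet}) and (\ref{triplet}) provide exact
benchmarks for such a correction.

\end{document}
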